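\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bba{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\qb{\overline{\mathbb{Q}}}
\newcommand\one{\mathbf{1}}
\newcommand\reg{\mathrm{reg}}

\begin{document}

\title{Arithmetic degrees and return sets of maps with the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sequence $f^n(x)$ makes sense whenever every iterate of a rational self-map $f$ is regular at $x$. For a map with the Laurent property, this holds at every point with non-zero coordinates. We determine all lower and upper arithmetic degrees of such orbits that are real numbers. The arithmetic degree need not exist, and the values it takes are exactly the limit computable real numbers $\geq 1$. We also show that the dynamical Mordell--Lang property and its density version fail for these orbits, and that it is undecidable whether one fixed orbit meets a given hyperplane. The examples have the Laurent property and can be chosen either birational or cohomologically hyperbolic. Their orbits pass through the indeterminacy locus, so the usual conjectures, which exclude this, are not contradicted.
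\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a smooth projective variety over $\qb$. We write $I(f)$ for its indeterminacy locus and $\delta_k(f)$ for its dynamical degrees. Fix an ample logarithmic Weil height $h$ on $X$ and put $h^+=\max\{1,h\}$. The arithmetic complexity of the orbit of a point $x$ is measured by
\begin{equation}\label{eq_alpha}
\underline{\alpha}_f(x)=\liminf_{n\to\infty}h^+(f^n(x))^{1/n},\qquad
\overline{\alpha}_f(x)=\limsup_{n\to\infty}h^+(f^n(x))^{1/n}.
\end{equation}
When they agree, their common value is the \emph{arithmetic degree} $\alpha_f(x)$.

It is customary to take $x$ in the set $X_f(\qb)$ of points whose orbit never meets $I(f)$. Such orbits are called \emph{well-defined}. The formulas \eqref{eq_alpha} make sense on the larger set
\[
X_f^{\reg}(\qb)=\{x\in X(\qb)\mid x\notin I(f^n)\text{ for all }n\geq 0\},
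\]
where $f^n(x)$ is the value at $x$ of the rational map $f^n$. We call the resulting sequences \emph{regular orbits}. This paper asks whether the expected behaviour of heights and return sets persists for regular orbits. We find that it does not:
\begin{itemize}
\item the only restriction on their arithmetic degrees comes from computability;
\item their coordinates can list any computable sequence of non-zero integers.
\end{itemize}

\subsection{Maps with the Laurent property}

The following class of maps, which has been much studied since the work of Fomin and Zelevinsky \cite{FZ02}, is the main source of regular orbits.

\begin{definition}
A dominant rational map $f\colon\bba^N\dashrightarrow\bba^N$ over $\QQ$ is a \emph{Laurent map} if, for every $n\geq0$, the coordinates of $f^n$ belong to $\ZZ[x_1^{\pm1},\dots,x_N^{\pm1}]$.
\end{definition}

The maps defining the Somos-4 and Gale--Robinson sequences are examples. Every point with non-zero coordinates has a regular orbit under a Laurent map, and the orbit of $\one=(1,\dots,1)$ consists of integral points. Evaluating the Laurent polynomials is the natural way to continue such a sequence past a vanishing term.

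\subsection{The Kawaguchi--Silverman and dynamical Mordell--Lang conjectures}

For well-defined orbits, one expects the following.

\begin{conjecture}[cf.\ \cite{KS16,BGT16}]\label{conj}
Let $x\in X_f(\qb)$.
\begin{enumerate}
\item The arithmetic degree $\alpha_f(x)$ exists.
\item If the orbit of $x$ is Zariski dense, then $\alpha_f(x)=\delta_1(f)$.
\item For every closed subset $V\subset X$, the return set $\{n\mid f^n(x)\in V\}$ is the union of a finite set and finitely many infinite arithmetic progressions.
\end{enumerate}
\end{conjecture}

An infinite orbit is \emph{generic} if it meets each proper closed subset in a finite set. The map $f$ is \emph{$p$-cohomologically hyperbolic} if $\delta_p(f)$ exceeds all its other dynamical degrees. Matsuzawa and Wang \cite{MW24} proved (2) for generic orbits of $1$-cohomologically hyperbolic maps. Matsuzawa \cite{Ma24} proved (1) for all generic orbits, and deduced that (3) implies (1). Part (3) is known for \'etale morphisms \cite{BGT10}. It holds in general if the finite set is replaced by a set of density zero \cite{BGT15,BHS20}.

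Kawaguchi and Silverman also predicted that arithmetic degrees are algebraic integers. This was disproved in \cite{MW24}, using the transcendental dynamical degree of Bell, Diller and Jonsson \cite{BDJ20}. That example raises the question of which real numbers are arithmetic degrees.

\subsection{Main theorems}

Our first theorem answers this question for regular orbits.

\begin{mainthm}\label{thm_deg}
For real numbers $1\leq\alpha_-\leq\alpha_+$, the following are equivalent.
\begin{enumerate}
\item There are $X$, $f$ and $x\in X_f^{\reg}(\qb)$ with $\underline{\alpha}_f(x)=\alpha_-$ and $\overline{\alpha}_f(x)=\alpha_+$.
\item There is a birational Laurent map $f$ with $\underline{\alpha}_f(\one)=\alpha_-$ and $\overline{\alpha}_f(\one)=\alpha_+$.
\item For some $N$, there is an $N$-cohomologically hyperbolic Laurent map $f$ of $\bba^N$ with $\underline{\alpha}_f(\one)=\alpha_-$ and $\overline{\alpha}_f(\one)=\alpha_+$.
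\item There is a computable sequence of rational numbers with lower limit $\alpha_-$ and upper limit $\alpha_+$.
\end{enumerate}
\end{mainthm}

A real number is \emph{limit computable} if it is the limit of a computable sequence of rational numbers, with no condition on the speed of convergence (see \cite{ZW01}). Examples are $\pi$ and the non-computable number $1+\sum_{n\in S}2^{-n}$, where $S$ is the halting set.

\begin{corollary}\label{cor_deg}
The arithmetic degree of a regular orbit need not exist, even for a birational Laurent map. A real number is the arithmetic degree of a regular orbit if and only if it is limit computable and at least $1$.
\end{corollary}

The second theorem concerns return sets. It shows in particular that Laurent maps satisfy no Skolem--Mahler--Lech theorem.

\begin{mainthm}\label{thm_ret}
For each of the following properties, there are a Laurent map $f$ of some $\bba^N$ and a coordinate function $y$ such that the integer sequence $y_n=y(f^n(\one))$, $n\geq1$, has that property. One can take $f$ birational, or $N$-cohomologically hyperbolic.
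\begin{enumerate}
\item We have $y_n=0$ if and only if $n=1+m(m+1)/2$ for some integer $m\geq0$.
\item The set $\{n\mid y_n=0\}$ has density $1/2$ and contains no infinite arithmetic progression.
\item Deleting the zero terms from $(y_n)$ leaves a prescribed computable sequence of non-zero integers.
\end{enumerate}
In particular, for one fixed Laurent map $f$, no algorithm decides for a given integer $c$ whether $f^n(\one)$ lies on the hyperplane $\{y=c\}$ for some $n\geq1$.
\end{mainthm}

By the density theorem quoted above, the sequence in (2) is not a coordinate of any well-defined orbit, for any rational map on any variety.

The last theorem shows that very rare visits to $I(f)$ are enough to break the relation between arithmetic and dynamical degrees.

\begin{mainthm}\label{thm_rare}
There is a dominant rational map $f\colon\bba^5\dashrightarrow\bba^5$ over $\QQ$, all of whose iterates are regular at $\one$, with the following properties.
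\begin{enumerate}
\item The number of $n\leq T$ with $f^n(\one)\in I(f)$ is $O(\sqrt T)$.
\item The Zariski closure $Z$ of $\{f^n(\one)\mid n\geq1\}$ is a linear subspace of dimension three, and $f$ induces a dominant rational self-map $f|_Z$ of $Z$.
\item We have $\alpha_f(\one)=1$, whereas $\delta_1(f|_Z)=2$.
\end{enumerate}
\end{mainthm}

\begin{remark}
These results neither prove nor disprove Conjecture \ref{conj}. Our orbits meet $I(f)$ infinitely often, and none of them is Zariski dense in the ambient space. A generic regular orbit is well-defined from some time on, so the theorems of \cite{MW24,Ma24} apply to it. What we show is that the hypothesis $x\in X_f(\qb)$ in parts (1) and (3) cannot be weakened to regularity of all iterates, even when the iterates share a Zariski open domain of definition.
\end{remark}

The proofs of Theorems \ref{thm_deg} and \ref{thm_ret} simulate the counter machines of Minsky \cite{Mi67}. A counter is stored as an order of vanishing, and it is decreased by dividing by a coordinate $\varepsilon$. This division threatens to create poles along infinitely many divisors. We arrange that each of these divisors restarts the machine. Since the machine never decreases an empty counter, no pole appears.

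Simulating machines by a single map is classical for piecewise affine maps; see for example Moore \cite{Mo90}. In algebraic dynamics, the closest earlier results that we know concern positive dimensional subvarieties $W$. Lee and Nam \cite[Example 1.12]{YZ26} showed that $\{n\mid f^n(W)\cap V\neq\emptyset\}$ need not be eventually periodic, and Bell \cite{Be26} showed that its emptiness is undecidable. There the freedom comes from choosing a point of $W$, whereas we follow a single point.

\subsection*{Organization of the paper}
Section \ref{sec_prel} recalls dynamical degrees and counter machines. In Section \ref{sec_aux}, we attach Laurent maps to a machine. In Section \ref{sec_prf}, we prove Theorems \ref{thm_deg} and \ref{thm_ret} and give an example on a surface. Theorem \ref{thm_rare} is proved in Section \ref{sec_rare}.

\subsection*{Convention}
\begin{itemize}
\item A rational self-map of $\bba^N$ is also regarded as a self-map of $\PP^N$. We use the standard height, so $h(x)=\log\max\{1,|x_1|,\dots,|x_N|\}$ for $x\in\ZZ^N$.
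\item For a statement $S$, the symbol $[S]$ is $1$ if $S$ is true and $0$ otherwise.
\end{itemize}

\section{Preliminaries}\label{sec_prel}

\subsection{Dynamical and arithmetic degrees}

We need two standard facts about a dominant rational self-map $f$ of $\PP^N$ (see \cite{Da20,Tr20}). First, $\delta_N(f)$ is the degree of the extension of function fields defined by $f$. Second,
\begin{equation}\label{eq_dd}
\delta_k(f)\leq\delta_1(f)^k\leq(\deg f)^k\qquad(0\leq k\leq N).
\end{equation}
Any two functions $h^+$ attached to ample divisors are bounded by constant multiples of each other. Hence the quantities \eqref{eq_alpha} do not depend on the choice of $h$.

\subsection{Counter machines}

We use machines with $r$ counters and $\ell$ output registers. The output registers are never tested.

\begin{definition}
A \emph{machine} has a finite set $Q$ of states, an initial state $q_0\in Q$, and an initial output $\eta_0\in\ZZ^\ell$. For each \emph{situation} $\omega=(q,\beta)\in Q\times\{0,1\}^r$, it has
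\begin{itemize}
\item a next state $q(\omega)\in Q$;
\item a vector $d(\omega)\in\{-1,0,1\}^r$, with $d_i(\omega)\geq0$ whenever $\beta_i=1$;
\item a polynomial map $P_\omega\colon\ZZ^\ell\to\ZZ^\ell$ with integer coefficients.
\end{itemize}
A \emph{configuration} is a triple $C=(q,c,\eta)\in Q\times\ZZ_{\geq0}^r\times\ZZ^\ell$. Its situation is $\omega=(q,\beta)$ with $\beta_i=[c_i=0]$, and its \emph{successor} is $(q(\omega),\,c+d(\omega),\,P_\omega(\eta))$. The \emph{run} of the machine is the sequence of successive configurations $C_k=(q_k,c(k),\eta_k)$ starting from $C_0=(q_0,0,\eta_0)$.
\end{definition}

Along the run we have
\begin{equation}\label{eq_counter}
|c_i(k+1)-c_i(k)|\leq1,\qquad 0\leq c_i(k)\leq k.
\end{equation}
Every computable function on the non-negative integers can be computed by such a machine, with the argument and the value held in counters \cite[Chapter 11]{Mi67}. Copying or clearing a counter of size at most $\nu$ takes $O(\nu)$ steps. Computing $\nu^2$, or $\lfloor \nu p/q\rfloor$ for $0\leq p\leq q\leq\nu$ with $q\geq1$, takes $O(\nu^2)$ steps by repeated addition and subtraction.

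\section{Laurent maps attached to a machine}\label{sec_aux}

Fix a machine and put $L=\#Q+r+\ell$. We write vectors of length $L$ as
\[
a=\big((s_q)_{q\in Q},\ (z_i)_{1\leq i\leq r},\ y\big),
\]
where $y$ has $\ell$ entries. To a configuration $C=(q,c,\eta)$ we attach the vector $\langle C\rangle\in\ZZ^L$ given by $s_p=[p=q]$, $z_i=[c_i=0]$ and $y=\eta$.

\subsection{Encoding one step}

Let $R$ be a discrete valuation ring and let $e$ be a non-zero element of its maximal ideal. Note that $1+eR$ is a multiplicative group.

\begin{definition}
A vector $a\in R^L$ \emph{encodes} $C=(q,c,\eta)$ if
\[
s_p\in[p=q]+eR,\qquad z_i\in e^{c_i}(1+eR),\qquad y\in\eta+eR^\ell
\]
for all $p$ and $i$. A vector is \emph{negligible for $C$} if all its entries lie in $eR$ and its $z_i$-entry lies in $e^{c_i+1}R$ for every $i$.
\end{definition}

These notions do not change if $e$ is replaced by an element of $e(1+eR)$. A vector encoding $C$ is congruent to $\langle C\rangle$ modulo $e$. It still encodes $C$ after multiplication by an element of $1+eR$, and after addition of a vector that is negligible for $C$.

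For a situation $\omega=(q,\beta)$, put
\[
w_\omega=s_q\prod_{\beta_i=1}z_i\prod_{\beta_i=0}(1-z_i).
\]
Define $\Phi(\varepsilon,a)=\big((s'_p),(z'_i),y'\big)\in\ZZ[\varepsilon^{\pm1},a]^L$ by
\[
s'_p=\sum_{\omega:\,q(\omega)=p}w_\omega,\qquad
z'_i=z_i\sum_\omega w_\omega^3\,\varepsilon^{d_i(\omega)},\qquad
y'=\sum_\omega w_\omega P_\omega(y).
\]

\begin{lemma}\label{lem_step}
If $a$ encodes $C$, then $\Phi(e,a)$ lies in $R^L$ and encodes the successor of $C$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be the situation of $C=(q,c,\eta)$. Since $a\equiv\langle C\rangle$ modulo $e$, we have $w_\omega\in[\omega=\omega_0]+eR$. This gives the required congruences for $s'_p$ and $y'$.

Fix $i$ and put $d=d_i(\omega_0)$. In the sum defining $z'_i$, the term of index $\omega_0$ lies in $e^d(1+eR)$. Every other term lies in $e^3e^{-1}R=e^2R$, which is contained in $e^{d+1}R$ because $d\leq1$. Hence $z'_i\in e^{c_i+d}(1+eR)$. Finally $c_i+d\geq0$, since an empty counter is never decreased.
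\end{proof}

\subsection{The two maps}

Put $a^\circ=\langle C_0\rangle$. Our first map acts on $\bba^{2L+2}$, with coordinates $(\varepsilon,\sigma,a,b)$, by
\begin{equation}\label{eq_bir}
\begin{aligned}
\varepsilon'&=\varepsilon(1-\sigma), & \sigma'&=\sigma\varepsilon'^{\,2},\\
a'&=\sigma a^\circ+(1-\sigma)\big(\Phi(\varepsilon,a)+\varepsilon^3b\big),\quad & b'&=a.
\end{aligned}
\end{equation}
The second depends on an integer $M\geq2$. It acts on $\bba^{L+2}$, with coordinates $(\varepsilon,\sigma,a)$, by
\begin{equation}\label{eq_hyp}
\begin{aligned}
\varepsilon'&=\varepsilon(1-\sigma),\qquad \sigma'=\sigma\varepsilon'^{\,2}(\sigma^{M-1}+\varepsilon^M),\\
a'&=\sigma a^\circ+(1-\sigma)\big(\Phi(\varepsilon,a)+\varepsilon^2a^M\big).
\end{aligned}
\end{equation}
Here $a^M$ is obtained by raising each entry of $a$ to the power $M$.

\begin{lemma}\label{lem_type}
The map \eqref{eq_bir} is birational. For large $M$, the map \eqref{eq_hyp} is dominant and $N$-cohomologically hyperbolic, where $N=L+2$.
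\end{lemma}

\begin{proof}
In \eqref{eq_bir} we recover, in turn, $\sigma=\sigma'/\varepsilon'^{\,2}$, then $\varepsilon=\varepsilon'/(1-\sigma)$, then $a=b'$, and finally $b$ from the formula for $a'$.

Let $f$ be the map \eqref{eq_hyp}. We have $\QQ(\varepsilon,\sigma)=\QQ(\varepsilon',\sigma)$ and
\[
\sigma'=\varepsilon'^{\,2}\Big(\sigma^M+\frac{\sigma\varepsilon'^{\,M}}{(1-\sigma)^M}\Big).
\]
As a function of $\sigma$ over $\QQ(\varepsilon')$, this has exactly two poles, $1$ and $\infty$, both of order $M$. So $(\varepsilon,\sigma)\mapsto(\varepsilon',\sigma')$ is dominant of degree $2M$.

Take $M$ larger than the degree of $\Phi$ in $a$. Over $\QQ(\varepsilon,\sigma)$, the polynomial map $a\mapsto a'$ then has leading part $(1-\sigma)\varepsilon^2a^M$. It therefore extends to an endomorphism of $\PP^L$ of topological degree $M^L$. Thus $f$ is dominant and $\delta_N(f)=2M^{N-1}$.

On the other hand, $\deg f\leq M+\kappa$ with $\kappa$ independent of $M$. By \eqref{eq_dd}, for $k<N$ and large $M$ we get $\delta_k(f)\leq(M+\kappa)^{N-1}<2M^{N-1}$.
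\end{proof}

From now on, $M$ is large enough for Lemma \ref{lem_type} to apply. The next proposition is the core of the paper.

\begin{proposition}\label{prop_sim}
Let $f$ be either of the maps \eqref{eq_bir} and \eqref{eq_hyp}. Then $f$ is a Laurent map. For every $k\geq0$, the point $f^{k+1}(\one)$ has coordinates
\[
\varepsilon=\sigma=0,\qquad a=\langle C_k\rangle.
\]
For the map \eqref{eq_bir} and $k\geq1$, it also has $b=\langle C_{k-1}\rangle$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of Laurent polynomials over $\ZZ$ in the coordinates. Write $\varepsilon_n,\sigma_n,a_n$ (and $b_n$) for the coordinates of $f^n$. They lie in the fraction field of $\Lambda$ and satisfy the recursion that defines $f$. The elements $\varepsilon_n$ and $\sigma_n$ are polynomials, and
\[
\varepsilon_n=\varepsilon_0\prod_{j<n}(1-\sigma_j).
\]
Put $E_n=\varepsilon_n^3b_n$ for \eqref{eq_bir} and $E_n=\varepsilon_n^2a_n^M$ for \eqref{eq_hyp}. In both cases,
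\begin{equation}\label{eq_rec}
a_{n+1}=\sigma_na^\circ+(1-\sigma_n)\big(\Phi(\varepsilon_n,a_n)+E_n\big).
\end{equation}

The ring $\Lambda$ is factorial, so it is the intersection of its localizations at prime elements. Let $R$ be one of these discrete valuation rings. We show that all coordinates of all iterates lie in $R$.

If every $1-\sigma_j$ is a unit of $R$, then so is every $\varepsilon_n$, and the assertion follows from \eqref{eq_rec} by induction. Otherwise, let $j$ be the least index for which $1-\sigma_j$ is not a unit. Then $\varepsilon_0,\dots,\varepsilon_j$ are units, so the coordinates of $f^n$ lie in $R$ for $n\leq j+1$. Put $e=\varepsilon_{j+1}$. It is non-zero because $f$ is dominant, and $eR=(1-\sigma_j)R$.

We claim that, for $k\geq0$ and $n=j+1+k$,
\begin{equation}\label{eq_claim}
\varepsilon_n\in e(1+eR),\qquad \sigma_n\in e^{2k+2}R,\qquad a_n\text{ encodes }C_k.
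\end{equation}
For $k=0$, the first two assertions are clear. Moreover,
\[
a_{j+1}=a^\circ+(1-\sigma_j)\big(\Phi(\varepsilon_j,a_j)+E_j-a^\circ\big)\in a^\circ+eR^L.
\]
All counters of $C_0$ are empty, so $a_{j+1}$ encodes $C_0$.

Suppose that \eqref{eq_claim} holds up to $k$. Then $1-\sigma_n\in1+eR$. Hence $\varepsilon_{n+1}\in e(1+eR)$ and $\sigma_{n+1}\in\sigma_ne^2R\subset e^{2k+4}R$. By Lemma \ref{lem_step}, applied with $\varepsilon_n$ in place of $e$, the vector $\Phi(\varepsilon_n,a_n)$ encodes $C_{k+1}$. In view of \eqref{eq_rec}, it remains to check that $\sigma_na^\circ$ and $E_n$ are negligible for $C_{k+1}$. All their entries lie in $eR$, so only the $z_i$-entries need attention. We use \eqref{eq_counter} in each case.
\begin{itemize}
\item The $z_i$-entry of $\sigma_na^\circ$ lies in $e^{2k+2}R$, and $2k+2\geq k+2\geq c_i(k+1)+1$.
\item For \eqref{eq_bir} with $k=0$, the $z_i$-entry of $E_n$ lies in $e^3R$, and $3\geq c_i(1)+1$.
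\item For \eqref{eq_bir} with $k\geq1$, the vector $b_n=a_{n-1}$ encodes $C_{k-1}$. So the $z_i$-entry of $E_n$ lies in $e^{c_i(k-1)+3}R$, and $c_i(k-1)+3\geq c_i(k+1)+1$.
\item For \eqref{eq_hyp}, the $z_i$-entry of $E_n$ lies in $e^{Mc_i(k)+2}R$, and $Mc_i(k)+2\geq c_i(k+1)+1$.
\end{itemize}
This proves \eqref{eq_claim}. In particular, all coordinates lie in $R$. Since $R$ was arbitrary, $f$ is a Laurent map.

Now take for $R$ the localization at the prime element $\pi=1-\sigma_0$. Then $j=0$ and $eR=\pi R$. By \eqref{eq_claim}, the elements $\varepsilon_{k+1}$, $\sigma_{k+1}$ and the entries of $a_{k+1}-\langle C_k\rangle$ lie in $\Lambda\cap\pi R=\pi\Lambda$. Hence they vanish at $\one$. The last assertion follows from $b_{k+1}=a_k$.
\end{proof}

\subsection{Machines with prescribed frequencies}

To control arithmetic degrees, we need a machine that performs a given operation with a prescribed frequency. The time spent on computing that frequency must be negligible.

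\begin{lemma}\label{lem_freq}
Let $(\rho_i)_{i\geq0}$ be a computable sequence in $\QQ\cap[0,1]$. There is a machine, with some situations marked, such that the number $A(k)$ of marked steps among the first $k$ steps satisfies
\[
\liminf_{k\to\infty}\frac{A(k)}k=\liminf_{i\to\infty}\rho_i,\qquad
\limsup_{k\to\infty}\frac{A(k)}k=\limsup_{i\to\infty}\rho_i.
\]
\end{lemma}

\begin{proof}
Take a machine $\Pi$ that visits a distinguished state exactly at times $\tau_0<\tau_1<\cdots$, and at time $\tau_i$ holds the numerator and denominator of $\rho_i$ in two counters. By recording the elapsed time in spare counters and inserting idle loops, we may assume that $\tau_{i+1}/\tau_i\to\infty$. Put $\theta_\nu=\rho_i$ for $\tau_i\leq\nu<\tau_{i+1}$, and $\theta_\nu=0$ for $\nu<\tau_0$.

Our machine works in rounds $\nu=1,2,\dots$. Round $\nu$ has two parts.

In the first part, it runs $\Pi$ from the start for $\nu$ steps and keeps a copy of the last fraction produced. By \eqref{eq_counter}, the numerator and denominator of this fraction are at most $\nu$. It then stores $u=\lfloor\nu\theta_\nu\rfloor$, $\nu-u$ and $\nu^2$ in three counters. This part takes $O(\nu^2)$ steps, including the clearing of counters used earlier. None of these steps is marked.

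In the second part, it repeats the following $\nu^2$ times. It moves the content $u$ of the first counter to a spare counter and back, one unit per step, in marked situations. Then it does the same with $\nu-u$, in unmarked situations. One repetition takes $2\nu+O(1)$ steps, of which $2u$ are marked.

Thus round $\nu$ has $2\nu^3+O(\nu^2)$ steps, of which $2\theta_\nu\nu^3+O(\nu^2)$ are marked. If step $k$ belongs to round $\nu$, it follows that
\[
\frac{A(k)}k=\Theta_\nu+O(1/\nu),\qquad\text{where}\quad
\Theta_\nu=\frac{\sum_{\mu\leq\nu}\mu^3\theta_\mu}{\sum_{\mu\leq\nu}\mu^3}.
\]
The limit points of the averages $\Theta_\nu$ lie between $\liminf\rho_i$ and $\limsup\rho_i$. For $\nu=\tau_{i+1}-1$, we have $\Theta_\nu=\rho_i+O\big((\tau_i/\tau_{i+1})^4\big)=\rho_i+o(1)$. So both bounds are attained.
\end{proof}

\section{Proofs of main theorems}\label{sec_prf}

\subsection{Arithmetic degrees}

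\begin{proof}[Proof of Theorem \ref{thm_deg}]
Each of (2) and (3) implies (1), with $X=\PP^N$.

Assume (1). Embed $X$ in a projective space, and choose a number field over which $X$, $f$ and $x$ are defined. Given $n$, elimination theory computes equations for the closure of the graph of $f^n$. Since $f^n$ is regular at $x$, the fibre of this closure over $x$ is the single point $f^n(x)$. So this point is computable from $n$, and its height is computable to any precision. We can therefore compute rational numbers $\gamma_n$ with
\[
\big|\gamma_n-h^+(f^n(x))^{1/n}\big|<1/n.
\]
This gives (4).

Assume (4), and let $(\gamma_i)$ be the given sequence. Fix an integer $D>\alpha_+$. Replacing $\gamma_i$ by the nearest point of $[1,D]$ does not change the lower and upper limits. Choose a computable sequence $\rho_i\in\QQ\cap[0,1]$ with $\rho_i-\log_D\gamma_i\to0$, and take the machine given by Lemma \ref{lem_freq}. Give it one output register with $\eta_0=2$, and set
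\[
P_\omega(y)=\begin{cases}y^D&\text{if $\omega$ is marked},\\ y&\text{otherwise.}\end{cases}
\]
Then $\eta_k=2^{D^{A(k)}}$, which is non-decreasing in $k$. Let $f$ be either of the two maps attached to this machine. By Proposition \ref{prop_sim},
\[
h(f^{k+1}(\one))=D^{A(k)}\log2\qquad(k\geq1).
\]
Hence $\underline{\alpha}_f(\one)=D^{\liminf\rho_i}=\alpha_-$ and $\overline{\alpha}_f(\one)=D^{\limsup\rho_i}=\alpha_+$. By Lemma \ref{lem_type}, we obtain both (2) and (3).
\end{proof}

Corollary \ref{cor_deg} follows by taking $(\alpha_-,\alpha_+)=(1,2)$ for the first assertion, and $\alpha_-=\alpha_+$ for the second.

\subsection{Return sets}

\begin{proof}[Proof of Theorem \ref{thm_ret}]
By Proposition \ref{prop_sim} and Lemma \ref{lem_type}, it suffices to find a machine with an output register that holds the desired value $y_{k+1}$ at time $k$.

For (1) and (2), take two counters and two states $1,2$, with $q_0=1$. In state $i$, the machine acts as follows. If $c_i>0$, it moves one unit from $c_i$ to $c_{3-i}$ and stays in state $i$. If $c_i=0$, it adds $1$ to $c_{3-i}$ and switches to state $3-i$. By induction, the $m$-th stay in a state ($m\geq0$) begins with $m$ in the active counter and $0$ in the other, and lasts $m+1$ steps. So it begins at time $m(m+1)/2$.

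(1) Put $\eta_0=0$. Let $P_\omega=0$ when the machine switches state, and $P_\omega=1$ otherwise. Then $\eta_k=0$ exactly when $k=m(m+1)/2$ for some $m\geq0$.

(2) Put $\eta_0=1$. Let $P_\omega=0$ in state $1$, and $P_\omega=1$ in state $2$. The sequence $\eta_1,\eta_2,\dots$ consists of alternating blocks of zeros and ones, of lengths $1,2,3,\dots$. Its zero set has density $1/2$. It has unbounded gaps, so it contains no infinite arithmetic progression.

(3) Let $(g_i)_{i\geq0}$ be the prescribed sequence. Use two output registers, both initially $0$. For $i=0,1,\dots$, the machine computes $|g_i|$ in a counter and records the sign of $g_i$ in its state. It empties this counter, adding the sign to the first register at each step. It then applies $(\eta^{(1)},\eta^{(2)})\mapsto(0,\eta^{(1)})$ twice, and passes to $i+1$. The second register is zero at all times except once for each $i$, when it equals $g_i$.

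For the final assertion, apply (3) to a computable enumeration of a set of positive integers that is not decidable.
\end{proof}

\subsection{An example on a surface}

On a curve, every regular orbit is well-defined. If the Laurent property is not required, non-periodic return sets already occur in dimension two. The following map is a variant of a skew product that Birkett \cite{Bi} used in his study of algebraically stable models.

\begin{example}
Let $f(t,y)=(t^2,\,t(y^3+y^{-3}))$ on $\PP^1\times\PP^1$, and let $x=(0,1)$. Define integers $v_n$ by $v_1=1$ and $v_{n+1}=2^n-3|v_n|$. They are odd, hence non-zero. By induction, the second coordinate of $f^n$ is $t^{v_n}$ times a unit of the local ring at $x$. So every iterate is regular at $x$. For $n\geq1$, the point $f^n(x)$ is $(0,0)$ if $v_n>0$, and $(0,\infty)$ if $v_n<0$.

The numbers $\xi_n=v_n/2^n$ satisfy $\xi_{n+1}=(1-3|\xi_n|)/2$, and they stay in $[-1/4,1/2]$. Suppose that their signs were eventually periodic, with period $p$. Then $|\xi_{n+p}-\xi_n|$ would eventually be multiplied by $3/2$ at each step. Being bounded, it would vanish. This is impossible, because $\xi_n$ has exact denominator $2^n$. Hence the set of times at which the orbit visits $(0,0)$ is not eventually periodic.
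\end{example}

\section{Orbits that rarely meet the indeterminacy locus}\label{sec_rare}

In this section, we store a counter as a value rather than as an order of vanishing. We test it for zero with the rational function
\[
\chi=\frac{\varepsilon}{u^2+\varepsilon}.
\]

\begin{proof}[Proof of Theorem \ref{thm_rare}]
On $\bba^5$, with coordinates $(\varepsilon,\sigma,u,w,y)$, define $f$ by
\begin{align*}
\varepsilon'&=\varepsilon(1-\sigma), & \sigma'&=\sigma\varepsilon',\\
u'&=(1-\sigma)\big(u-1+(w+1)\chi\big), & w'&=(1-\sigma)(w+\chi),\\
y'&=2+(1-\sigma)(1-\chi)(y^2-2).
\end{align*}
The map $(\varepsilon,\sigma)\mapsto(\varepsilon',\sigma')$ is birational. The Jacobian determinant of $(u',w')$ with respect to $(u,w)$ is $(1-\sigma)^2\big(1+(w+1-\chi)\partial_u\chi\big)$, which is non-zero. Also $\partial_yy'\neq0$. So $f$ is dominant.

Define integer triples $(U_n,W_n,Y_n)$, $n\geq1$, by starting from $(0,0,2)$ and iterating
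\[
(U,W,Y)\longmapsto
\begin{cases}
(U-1,\,W,\,Y^2)&\text{if }U\neq0,\\
(W,\,W+1,\,2)&\text{if }U=0.
\end{cases}
\]
Let $R$ be the local ring of $\bba^5_\QQ$ at $\one$, and put $e=\varepsilon(1-\sigma)$. Then $eR=(1-\sigma)R$ is contained in the maximal ideal. We claim that, for $n\geq1$, the coordinates of $f^n$ satisfy
\begin{equation}\label{eq_rare}
\varepsilon_n\in e(1+eR),\qquad\sigma_n\in eR,\qquad(u_n,w_n,y_n)\in(U_n,W_n,Y_n)+eR^3.
\end{equation}
This holds for $n=1$, because $\chi\in R$. Assume it for $n$, and put $\chi_n=\varepsilon_n/(u_n^2+\varepsilon_n)$. If $U_n\neq0$, then $u_n^2+\varepsilon_n$ is a unit, so $\chi_n\in eR$. If $U_n=0$, then $u_n^2/\varepsilon_n\in eR$, so
\[
\chi_n=(1+u_n^2/\varepsilon_n)^{-1}\in1+eR.
\]
In both cases, substitution in the definition of $f$ gives \eqref{eq_rare} for $n+1$.

It follows that every iterate is regular at $\one$, and that $f^n(\one)=(0,0,U_n,W_n,Y_n)$ for $n\geq1$. Every $n\geq2$ can be written uniquely as $n=2+m(m-1)/2+j$ with $0\leq j<m$. By induction,
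\begin{equation}\label{eq_orbit}
f^n(\one)=\big(0,\,0,\,m-1-j,\,m,\,2^{2^j}\big).
\end{equation}

(1) The map $f$ is regular wherever $u^2+\varepsilon\neq0$. So $f^n(\one)\in I(f)$ is possible only if $n=1+m(m+1)/2$ for some $m\geq0$.

(2) The points $f^n(\one)$, $n\geq1$, lie in the subspace $\{\varepsilon=\sigma=0\}$. Suppose that a polynomial $F(u,w,y)$ vanishes at all the points \eqref{eq_orbit}, and write
\[
F(m-1-j,\,m,\,y)=\sum_iF_i(j,y)\,m^i.
\]
Fixing $j$ and letting $m$ vary, we get $F_i(j,2^{2^j})=0$ for all $i$ and all $j\geq0$. Since $2^{2^j}$ grows faster than any power of $j$, every $F_i$ is zero, and so $F=0$. Hence $Z=\{\varepsilon=\sigma=0\}$. The map $f$ is regular on $Z\cap\{u\neq0\}$, and
\[
f|_Z(u,w,y)=(u-1,\,w,\,y^2).
\]

(3) The $n$-th iterate of $f|_Z$ has degree $2^n$, so $\delta_1(f|_Z)=2$. In \eqref{eq_orbit} we have $m\leq1+\sqrt{2n}$. Therefore $h(f^n(\one))\leq2^m\leq2^{1+\sqrt{2n}}$, and $\alpha_f(\one)=1$.
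\end{proof}

\end{document}
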